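# A short proof that a zero of one Dirichlet L-function over 𝔽_q(t) is shared by many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comeau-Lapointe, David, Lalín and Li showed that a zero of one Dirichlet $L$-function of prime order $\ell$ over $\mathbb F_q(t)$ is a zero of many others of the same order. We give a short proof that treats all $q$ and all primes $\ell\nmid q$ at once. It uses no squarefree sieve, no equations for cyclic covers and no Honda–Tate theory. The counting rests on one interpolation lemma, and it avoids the loss of $\varepsilon$ in the exponent incurred by the earlier arguments.

## 1. The result

Let $k=\mathbb F_q(t)$ and let $\ell\nmid q$ be a prime. Dirichlet characters are primitive. Both the Euler product
$$\mathcal L(\chi,u)=\prod_v\bigl(1-\chi(v)u^{\deg v}\bigr)^{-1}$$
and the conductor include the place $\infty$. Thus a character with modulus $F$ has conductor of degree $\deg F$ if it is even, and $\deg F+1$ if it is odd.

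**Theorem.** *Let $\chi_0$ be a Dirichlet character of order $\ell$ with conductor of degree $d$, and suppose that $\mathcal L(\chi_0,u)$ has a zero. For every $n\ge 120d^2$ there are at least*
$$\tfrac14\,d^{-5d^2}\,q^{2n/d-3}$$
*Dirichlet characters $\chi$ of order $\ell$, with conductor of degree at most $n$, such that $\mathcal L(\chi_0,u)$ divides $\mathcal L(\chi,u)$.*

This contains Theorems 1.1 and 1.2 of [CDLL], which are the two parts of the following corollary.

**Corollary.** *Let $\chi_0$ have order $\ell$ and conductor of degree $d$. Let $\chi$ range over the characters of order $\ell$ with conductor of degree at most $n$, where $n\to\infty$.*

1. *If $u_0$ is a $q$-Weil integer and $\mathcal L(\chi_0,u_0^{-1})=0$, then $\mathcal L(\chi,u_0^{-1})=0$ for $\gg q^{2n/d}$ characters $\chi$.*
2. *If $E/k$ is a constant elliptic curve and $\mathcal L(E,\chi_0,q^{-1})=0$, then $\mathcal L(E,\chi,q^{-1})=0$ for $\gg q^{2n/d}$ characters $\chi$.*

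### Previous proofs

Li [Li, Proposition 3.1] treated $\ell=2$. Donepudi and Li [DL] treated odd $\ell$ with $q\equiv1\pmod\ell$. Both assume that the conductor is not a single place. They substitute rational functions into an equation $y^\ell=f(t)$, apply Poonen's theorem [Po] on squarefree values of multivariable polynomials, and control repetitions by Bézout's theorem and the divisor bound. In general this gives $\gg_\varepsilon q^{(2/d-\varepsilon)n}$.

Comeau-Lapointe, David, Lalín and Li [CDLL, §4] extend this argument to $q\not\equiv1\pmod \ell$, using explicit models of cyclic covers due to Bary-Soroker and Meisner. They pass from curves to zeros by a criterion based on Honda–Tate theory. Their theorems state the bound $q^{2n/d}$, but the proof of their Proposition 4.1, written for odd $\ell$, ends with $q^{(2/d-\varepsilon)n}$. I know of no other proof.

### What is new

We keep Li's idea of pulling back along a rational function, which is in the spirit of Gouvêa and Mazur [GM]. There are two changes.

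* One elementary lemma (Lemma 1) replaces both Poonen's theorem and the bound on repetitions. The count in §2 is proved from scratch. It loses no $\varepsilon$ and assumes nothing about how the conductor factors.
* We use only the branch locus of the cover, and only substitutions of the form $t\mapsto t+O(1)$ at infinity. So no equations are needed, and the class of $q$ modulo $\ell$ plays no role.

The only outside inputs are class field theory and Weil's description of $L$-functions, stated in §3. The earlier proofs use both as well.

The plan of averaging away the small prime factors of the values of a binary form goes back to Erdős and Mahler [EM]; see also [Gr] and [ST]. Where they need the $p$-adic Thue–Siegel theorem, interpolation suffices here. Detecting large square factors by a derivative is familiar from [Ra] and [Po].

### The conductor of an odd character

For even $\chi_0$ with modulus $F$ we have $d=\deg F$ under any convention. This covers every $\chi_0$ when $q\not\equiv1\pmod\ell$.

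For odd $\chi_0$, [CDLL] uses two conventions. Its §2 calls $F$ the conductor. The proof of its Proposition 4.1, however, uses the genus formula $2g_0=(\ell-1)(d-2)$, which forces $d=\deg F+1$. We follow that proof, whose normalization is also that of [Li] and [DL]. The larger exponent $2n/\deg F$ for odd $\chi_0$ is not proved here. The argument of [CDLL] does not give it either, because the substitution $t\mapsto u/v$ in its Lemma 4.6 adds the factor $v$ to the conductor.

For the characters $\chi$ being counted, the choice of convention changes $n$ by at most $1$.

## 2. Counting rational functions

The letter $P$ denotes a monic irreducible polynomial in $\mathbb F_q[t]$, called a prime, and $|D|=q^{\deg D}$. Factoring $t^{q^i}-t$ gives
$$\sum_{\deg P\,\mid\, i}\deg P=q^i. \tag{1}$$

Fix $m\ge2$ and put $Q=q^{2m-1}$. Let $H=H_m$ be the set of rational functions
$$h=a/b,\qquad a,b\in\mathbb F_q[t]\text{ monic and coprime},\quad \deg a=m,\quad \deg b=m-1.$$
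Each has an expansion $h=t+c_0+c_1t^{-1}+\cdots$ at infinity. Sorting all monic pairs of these degrees by their gcd gives $q^{2m-1}=\sum_{j=0}^{m-1}q^j\,\#H_{m-j}$. Subtracting $q$ times the same identity for $m-1$, we get
$$\#H=(1-1/q)\,Q\ge Q/2.$$

Fix a Galois-stable set $S\subset\mathbb P^1(\overline{\mathbb F}_q)$ of $d\ge3$ points. For $h=a/b\in H$ put
$$g_s=a-sb\quad(s\ne\infty),\qquad g_\infty=b,\qquad G_h=\prod_{s\in S}g_s\in\mathbb F_q[t].$$
The factors $g_s$ are pairwise coprime, and $dm-1\le\deg G_h\le dm$. The roots of $G_h$ are the finite points of $h^{-1}(S)$. The multiplicity of a root is the ramification index of $h$ there.

**Lemma 1 (interpolation).** *If $D\in\mathbb F_q[t]$ is monic with $\omega$ distinct prime factors, then*
$$\#\{h\in H: D\mid G_h\}\le d^{\,\omega}\max(1,\,Q/|D|).$$

*Proof.* Choose a root $x_P$ of each prime $P\mid D$, and let $r=\max(0,\,2m-1-\deg D)$. For each $h$ with $D\mid G_h$, record the values $h(x_P)\in S$ and the $r$ coefficients $c_0,\dots,c_{r-1}$. There are at most $d^\omega q^r$ possible records, so it suffices to show that the record determines $h$.

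Suppose that $h_1=a_1/b_1$ and $h_2=a_2/b_2$ have the same record, and put $\Delta=a_1b_2-a_2b_1$. Let $P^e\mid D$ with $e\ge1$, and let $s=h_1(x_P)=h_2(x_P)$. If $s\neq\infty$, both $a_i-sb_i$ vanish to order at least $e$ at $x_P$, and hence so does
$$\Delta=(a_1-sb_1)b_2-(a_2-sb_2)b_1.$$
If $s=\infty$, both $b_i$ vanish to order at least $e$, with the same conclusion. Therefore $D\mid\Delta$.

On the other hand, $h_1-h_2=O(t^{-r})$ at infinity. So $\Delta=b_1b_2(h_1-h_2)$ has degree at most $2m-2-r<\deg D$. Hence $\Delta=0$. ∎

Put $y=m/(5d)$. Let $D_h$ be the product of the primes of degree greater than $y$ that divide $G_h$ exactly once. It has at most $dm/y=5d^2$ prime factors. Call $h$ *good* if $|D_h|\ge Q$.

**Lemma 2.** *If $m\ge120d$, then at least $Q/4$ elements of $H$ are good.*

*Proof.* Let $B(h)=\deg(G_h/D_h)$. Since $e\le2(e-1)$ for $e\ge2$,
$$B(h)\le\sum_{\substack{P\mid G_h\\ \deg P\le y}}\deg P\;+\;2\sum_{\substack{P,\ j\ge1\\ P^{j+1}\mid G_h}}\deg P .$$

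Suppose that $P^{j+1}\mid G_h$. At a root of $P$, some $g_s$ vanishes to order at least $j+1$. The polynomial $W=a'b-ab'$ equals $g_s'b-g_sb'$ for finite $s$, and it equals $a'g_\infty-ag_\infty'$. So $P^j\mid W$. Now $W$ has degree $2m-2$, with leading coefficient $m-(m-1)=1$ in every characteristic. Hence $j\deg P\le2m-2$.

Sum over $h$, applying Lemma 1 with $D=P$ and with $D=P^{j+1}$:
$$\sum_{h\in H}B(h)\le dQ\sum_{\deg P\le y}\frac{\deg P}{|P|}\;+\;2d\sum_{\substack{P,\ j\ge1\\ j\deg P\le 2m-2}}\Bigl(\frac{Q}{|P|^{j+1}}+1\Bigr)\deg P .$$
By (1),
$$\sum_{\deg P\le y}\frac{\deg P}{|P|}\le y,\qquad
\sum_{P,\ j\ge1}\frac{\deg P}{|P|^{j+1}}\le\sum_{i\ge1}\frac1{q^i-1}\le2,\qquad
\sum_{\substack{P,\ j\ge1\\ j\deg P\le2m-2}}\deg P=\sum_{i=1}^{2m-2}q^i\le Q .$$
Therefore
$$\sum_{h\in H}B(h)\le dQ(y+6)=Q\Bigl(\frac m5+6d\Bigr)\le\frac{mQ}4 .$$

So at most $Q/4$ elements of $H$ have $B(h)\ge m$. At least $Q/4$ elements remain, and each of them satisfies $\deg D_h\ge(dm-1)-m\ge2m-1$, because $d\ge3$. ∎

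## 3. Pulling back a character

Let $\Gamma\subset\mathbb C^*$ be the group of $\ell$-th roots of unity. Let $k_\infty=\mathbb F_q((1/t))$, and let $M\subset k_\infty^*$ be the group of Laurent series with leading coefficient $1$. We use two classical facts; see [Ro, Chapters 9 and 12] and [We].

**(A) Class field theory.** The idele group of $k$ is the direct product $k^*\times M\times\prod_P\mathcal O_P^*$. Hence the Dirichlet characters of order $\ell$ correspond bijectively to the surjective characters $\operatorname{Gal}(k^{\rm sep}/k)\to\Gamma$ whose local component at $\infty$ is trivial on $M$. A surjective character is the same thing as a connected $\Gamma$-cover $C\to\mathbb P^1$ of smooth projective curves over $\mathbb F_q$. Since $\ell\nmid q$, the degree of the conductor is the number of geometric branch points.

**(B) Weil's theorem.** Let $\chi$ be a Dirichlet character of order $\ell$, with cover $C$ and conductor of degree $d$. Then
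$$\mathcal L(\chi,u)=\det\bigl(1-u\,\mathrm{Frob}\mid H^1(C)_\chi\bigr),$$
and this polynomial has degree $d-2$. Here $H^1(C)$ is the dual of the $\ell$-adic Tate module of the Jacobian, with scalars extended to $\overline{\mathbb Q}_\ell\cong\mathbb C$, and $H^1(C)_\chi$ is the $\Gamma$-eigenspace belonging to $\chi$.

Now let $\chi_0$ be as in the Theorem. Let $C_0\to\mathbb P^1$ be its cover, and let $S$ be its set of $d$ branch points. Since $\mathcal L(\chi_0,u)$ has a zero, (B) gives $d\ge3$. So §2 applies to $S$.

**Lemma 3.** *For each good $h\in H$ there is a Dirichlet character $\chi_h$ of order $\ell$ such that:*

1. *its conductor has degree at most $dm$;*
2. *it is ramified at every prime dividing $D_h$, and unramified at every prime not dividing $G_h$;*
3. *$\mathcal L(\chi_0,u)$ divides $\mathcal L(\chi_h,u)$.*

*Proof.* Let $C_h\to\mathbb P^1$ be the normalized pullback of $C_0\to\mathbb P^1$ along $h:\mathbb P^1\to\mathbb P^1$. It is a $\Gamma$-cover, and it comes with a $\Gamma$-equivariant map $\phi:C_h\to C_0$ of degree $m$ defined over $\mathbb F_q$. Let $\chi_h$ be its Galois character.

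The branch locus of $C_h$ lies in $h^{-1}(S)$, which has at most $dm$ points. At a simple root $x$ of $G_h$, the map $h$ is étale and $h(x)\in S$, so $C_h$ is ramified over $x$. This proves 1 and 2. Since $D_h\ne1$, such an $x$ exists. As $\ell$ is prime, $C_h$ is totally ramified over $x$. So $C_h$ is geometrically connected, and $\chi_h$ has order $\ell$.

Since $h=t+c_0+c_1t^{-1}+\cdots$, the substitution $t\mapsto h$ is an automorphism of $k_\infty$ that preserves $M$. It carries the local component of $\chi_0$ at $\infty$ to that of $\chi_h$. By (A), $\chi_h$ is a Dirichlet character.

Finally, $\phi^*:H^1(C_0)\to H^1(C_h)$ commutes with Frobenius and with $\Gamma$. It is injective because $\phi_*\phi^*=m$. So $H^1(C_0)_{\chi_0}$ embeds as a Frobenius-stable subspace of $H^1(C_h)_{\chi_h}$, and 3 follows from (B). ∎

## 4. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Take $m=\lfloor n/d\rfloor\ge120d$. By Lemma 2 there are at least $Q/4$ good $h$. By Lemma 3, each gives a character $\chi_h$ of the required kind.

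Fix a good $h$, and suppose that $\tilde h$ is good and $\chi_{\tilde h}=\chi_h$. Every prime of the squarefree polynomial $D_h$ is ramified in $\chi_{\tilde h}$, so $D_h\mid G_{\tilde h}$. Since $|D_h|\ge Q$ and $D_h$ has at most $5d^2$ prime factors, Lemma 1 leaves at most $d^{5d^2}$ possibilities for $\tilde h$. The number of distinct characters is therefore at least
$$\tfrac14\,d^{-5d^2}q^{2m-1}\ge\tfrac14\,d^{-5d^2}q^{2n/d-3}.\qquad∎$$

*Proof of the Corollary.* Part 1 is immediate. For part 2, write $E=E_0\times_{\mathbb F_q}k$, and let $\alpha,\bar\alpha$ be the Frobenius eigenvalues of $E_0$. At every place $v$ the curve $E$ has good reduction, with eigenvalues $\alpha^{\deg v}$ and $\bar\alpha^{\deg v}$. Comparing Euler factors gives
$$\mathcal L(E,\chi,u)=\mathcal L(\chi,\alpha u)\,\mathcal L(\chi,\bar\alpha u).$$
So $\mathcal L(E,\chi,q^{-1})=0$ if and only if $\mathcal L(\chi,u)$ vanishes at $\alpha/q=\bar\alpha^{-1}$ or at $\bar\alpha/q=\alpha^{-1}$. Now apply part 1. ∎
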